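# Single spin asymmetry and the slope of the pion spectrum: optimal bounds on the Collins effect and the string model to all ranks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Collins contribution to the single spin asymmetry of forward pions without choosing a model for the quark scattering. If the quark spectra do not increase with transverse momentum, the parton model gives $|A_N|\le{\cal P}\,\ell\,B$. Here ${\cal P}$ is the quark polarization, $B$ is the logarithmic slope of the unpolarized pion spectrum, and $\ell$ depends on the fragmentation function only. We determine the best $\ell$. For a Gaussian fragmentation function, positivity alone limits it to $\sqrt{\langle h_\perp^2\rangle/\pi}$ at large $p_\perp$. We also sum the quantum string+$^3P_0$ model with factorized splitting over all ranks in closed form. At a realistic slope, no scattering law of this class lets the semiclassical Lund mechanism reach the E704 asymmetry, whereas the quantum model can reach it.

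## 1. Introduction

Massless quarks keep their helicity in a hard collision, so the large single spin asymmetries seen in

$$p\!\uparrow+\,p\to\pi+X \tag{1.1}$$

must originate outside the hard subprocess. Artru, Czyżewski and Yabuki [1] attributed them to the Collins effect [2], generated by string fragmentation. Since the analysing power is at most one and smearing can only dilute it, they concluded that the quark polarization satisfies ${\cal P}\ge|A_N|\simeq0.4$. They kept the spin effect for the first rank only. Their published version [3] added one particular scattering law and then fell well below the data at $p_\perp>0.7$ GeV. It was left open whether this could be repaired.

Later estimates of the largest possible Collins contribution were numerical, with specified parton densities and cross sections [4,5]. The string model has meanwhile been formulated with quantum amplitudes [6] and made left-right symmetric [7–9]. Its first two ranks were treated analytically in [6], but its inclusive predictions come from Monte Carlo programs [7–10]. That an asymmetry is roughly a transverse kick times the slope of the spectrum is an old idea, due to Ryskin [11] and related to the trigger bias of Sivers [12].

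We turn this estimate into an optimal inequality, valid to all orders in the fragmentation transverse momentum and for a whole class of production mechanisms at once. To our knowledge, neither this inequality nor the all-rank solution given below has appeared before.

Section 2 collects the experimental input. In section 3 we derive the inequality and evaluate it from positivity. Section 4 solves the string model, section 5 puts in numbers, and section 6 discusses the scope of the results.

## 2. Main features of the data: asymmetry and slope

Take the beam along $\hat z$, its polarization along $\hat y$ and the pion transverse momentum $\vec p$ along $\hat x$. Let $\sigma$ and $\Delta\sigma$ be the half-sum and half-difference of $d\sigma/dx_Fd^2\vec p$ for the two spin directions. We use two observables,

$$A_N=\frac{\Delta\sigma}{\sigma},\qquad B=-\frac{\partial\ln\sigma}{\partial p}\bigg|_{x_F}. \tag{2.1}$$

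Throughout, $x_F$ is the null-plane momentum fraction. In the forward region it differs from the Feynman variable by $O(p^2/s)$.

E704 found $A_N\simeq+0.4$ for $\pi^+$ and $-0.4$ for $\pi^-$, at $x_F\simeq0.8$ and $0.7<p<2$ GeV [13].

Ref. [3] reproduces the unpolarized spectra with a quark cross section proportional to $(q_\perp^2+0.5\,{\rm GeV}^2)^{-3}$. The logarithmic gradient of this function never exceeds $3/\sqrt{0.5}\ {\rm GeV}^{-1}$. The pion receives the momentum $z\vec q_\perp$ with $z\ge x_F$, and convolution cannot increase the largest logarithmic gradient. That parametrization therefore has

$$B\lesssim5.3\ {\rm GeV}^{-1}\qquad(x_F=0.8). \tag{2.2}$$

We need (2.2) only for the illustrations of section 5.

## 3. Limits on an asymmetry due to the Collins effect

### 3.1 The parton model

In the factorized description of [1,3], $\vec p$ is the sum of a part inherited from the quark and a part $\vec h$ acquired in fragmentation:

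$$\sigma=\sum_j\int d^2\vec h\;G_j(|\vec p-\vec h|)\,W_j(h),$$

$$\Delta\sigma=\sum_j{\cal P}_j\int d^2\vec h\;G_j(|\vec p-\vec h|)\,H_j(h)\cos\phi . \tag{3.1}$$

Here $\phi$ is the angle between $\vec h$ and $\hat x$. The label $j$ stands for the flavours and longitudinal fractions, and $\sum_j$ includes integrals with positive weights. $W$ is the unpolarized fragmentation function and $H={\cal A}W$, where $|{\cal A}|\le1$ is the analysing power. ${\cal P}_j$ is the transversity ratio $\Delta_\perp q(x)/q(x)$ times the spin transfer $D_{NN}$.

We take $W_j$ smooth and strictly decreasing, and we differentiate under the integrals. About the production we assume only that

a) each $G_j$ is non-negative, integrable and non-increasing;

b) at fixed $j$, the polarization does not depend on the transverse momentum of the quark.

These conditions cover the models of [1,3]. They also cover lowest-order scattering on a collinear target parton. If the quark keeps a fraction $\zeta=-\hat u/\hat s$ of its null-plane momentum, $D_{NN}$ depends on $\zeta$ only, and we include $\zeta$ in $j$. The transverse kick $Q$ is then distributed as $\alpha_s^2\,x_tg(x_t)\,d^2Q/Q^4$, with $x_t\propto Q^2$. This decreases for realistic target densities $g$, and is understood to be screened at small $Q$.

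Convolution with a non-increasing intrinsic distribution preserves a), because the overlap of two discs decreases with their distance. Spin-independent sources of pions may be added freely, provided their spectra do not increase.

### 3.2 The slope inequality

Any function obeying a) is a positive superposition of discs,

$$G(q)=\int d\omega(R)\,\theta(R-q),\qquad d\omega=-dG\ge0 . \tag{3.2}$$

It is therefore enough to study one disc $|\vec p-\vec h|<R$. Put $h_-=|p-R|$ and $h_+=p+R$.

For $h_-<h<h_+$, the circle of radius $h$ meets the disc in an arc $|\phi|<\phi_0$, where $2ph\cos\phi_0=p^2+h^2-R^2$. Hence

$$u_R(h)\equiv h\int_{\rm arc}\cos\phi\,d\phi=2h\sin\phi_0=\frac1p\sqrt{(h^2-h_-^2)(h_+^2-h^2)}\ \ge0 . \tag{3.3}$$

For other $h$ the arc is empty or is the whole circle, and $u_R=0$.

Let $S_R=\int_{\rm disc}W\,d^2\vec h$. Moving the disc along $\hat x$ amounts to differentiating $W$, and $\partial_xW=W'\cos\phi$. The slope and the spin-dependent part thus involve the same non-negative weight:

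$$T_R\equiv-\frac{\partial S_R}{\partial p}=\int(-W')\,u_R\,dh,\qquad C_R\equiv\int_{\rm disc}H\cos\phi\;d^2\vec h=\int H\,u_R\,dh . \tag{3.4}$$

For a single label $j$, the three quantities $\sigma$, $-\partial_p\sigma$ and $\Delta\sigma$ are the integrals of $S_R$, $T_R$ and ${\cal P}C_R$ over $d\omega$. So $(B,A_N)$ is the barycentre of the points

$$\big(T_R/S_R,\ {\cal P}\,C_R/S_R\big),\qquad R>0, \tag{3.5}$$

with weights $S_R\,d\omega/\sigma$. Conversely, every finite convex combination of these points is produced by a staircase $G$. *The allowed region in the $(B,A_N)$ plane is exactly the convex hull of the curve (3.5).*

Define the *Collins length* of the fragmentation function by

$$\ell(p)=\sup_{R>0}\frac{|C_R|}{T_R}. \tag{3.6}$$

Each term of (3.1) then obeys $|\Delta\sigma_j|\le|{\cal P}_j|\,\ell_j\,(-\partial_p\sigma_j)$. All the $-\partial_p\sigma_j$ are non-negative, so summing gives

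$$\boxed{\;|A_N|\le\big\langle\,|{\cal P}_j|\,\ell_j\big\rangle\,B\le{\cal P}\,\ell\,B\;} \tag{3.7}$$

The average is taken with the weights $-\partial_p\sigma_j$. In the last member, ${\cal P}$ and $\ell$ are the largest of the $|{\cal P}_j|$ and $\ell_j$. No smaller constant than (3.6) is possible, since single discs approach it.

Because $|D_{NN}|\le1$, some flavour must have, at some $x\ge x_F$,

$$\left|\frac{\Delta_\perp q(x)}{q(x)}\right|\ge\frac{|A_N|}{\ell B}. \tag{3.8}$$

This replaces the bound of [1] whenever $\ell B<1$. It needs no assumption that favoured fragmentation dominates.

Condition b) can be relaxed. If ${\cal P}_jG_j$ is replaced by a function $\Delta G_j$ vanishing at infinity, with $|\Delta G_j'|\le{\cal P}|G_j'|$, its measure in (3.2) is dominated by ${\cal P}\,d\omega$. The last member of (3.7) then still bounds $|A_N|$.

From (3.4) we also get a simple majorant,

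$$\ell(p)\le\ell_*\equiv\sup_h\frac{|H(h)|}{-W'(h)} . \tag{3.9}$$

It is the best constant independent of $p$, because $u_R$ concentrates at $h=p$ when $R\to0$.

### 3.3 Consequences of positivity alone

We now suppose nothing about the Collins function except $|H|\le W$.

**Gaussian fragmentation.** Let $W\propto e^{-bh^2}$. Set $v=h^2$, and denote by $\langle\cdots\rangle_R$ the average with the probability density

$$\rho_R(v)\propto e^{-bv}\sqrt{(v-h_-^2)(h_+^2-v)},\qquad h_-^2<v<h_+^2 . \tag{3.10}$$

Then (3.4) gives $|C_R|/T_R\le\langle v^{-1/2}\rangle_R/(2b)$.

We first bound $\bar v=\langle v\rangle_R$ from below, uniformly in $R$. Substitute $v=p^2+R^2-2pR\cos\theta$, and put $\xi=2bpR$ and $\tau=bp^2$. Using $\int_0^\pi\sin^2\theta\,e^{\xi\cos\theta}d\theta=\pi I_1(\xi)/\xi$, we find

$$b\bar v=\tau+\frac{\xi^2}{4\tau}-\xi\,\frac{I_2(\xi)}{I_1(\xi)} .$$

Amos's inequality [14] states that $I_2(\xi)/I_1(\xi)\le\xi/(\tfrac32+r)$, with $r=\sqrt{\xi^2+9/4}$. Equivalently, $\xi I_2/I_1\le r-\tfrac32$. Therefore

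$$b\bar v\ge\frac{(r-2\tau)^2}{4\tau}+\frac32-\frac9{16\tau},$$

and, since also $\bar v\ge0$,

$$b\bar v\ge\tfrac32\,\chi(b),\qquad\chi(b)\equiv\max\Big(0,\ 1-\frac3{8bp^2}\Big). \tag{3.11}$$

Next we compare $\rho_R$ with the density $\rho_0\propto\sqrt v\,e^{-3v/2\bar v}$ on $v>0$, which has the same mean. On the support of $\rho_R$,

$$\ln(\rho_R/\rho_0)=\tfrac12\ln(1-h_-^2/v)+\tfrac12\ln(h_+^2-v)+\hbox{a linear function}$$

is concave. So $\rho_R>\rho_0$ precisely on an interval $(v_1,v_2)$. We have $v_1>0$, since a single crossing would make the means different.

Let $k(v)$ be the straight line that meets $v^{-1/2}$ at $v_1$ and $v_2$. By convexity, $(\rho_R-\rho_0)(v^{-1/2}-k)\le0$ everywhere. On integration $k$ drops out, and

$$\langle v^{-1/2}\rangle_R\le\int\rho_0\,v^{-1/2}dv=\sqrt{6/(\pi\bar v)} .$$

Combining this with (3.11), and writing $w=\langle h^2\rangle=1/b$, we obtain

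$$\boxed{\;|A_N|\le{\cal P}\,B\,\sqrt{\frac w\pi}\,\Big(1-\frac{3w}{8p^2}\Big)^{-1/2}\;}\qquad(p^2>3w/8). \tag{3.12}$$

If the width depends on $j$, its largest value is to be used. The bound involves no polarized fragmentation input.

**Other shapes.** Suppose only that $\ln W$ is concave in $h$. Let $u_0=h\sqrt{p^2-h^2}$ for $h<p$, and $u_0=0$ beyond. For $h_-<h<p$,

$$p^2\,\frac{u_R^2}{u_0^2}=\Big(1-\frac{h_-^2}{h^2}\Big)\frac{h_+^2-h^2}{p^2-h^2}$$

is increasing, because $h_+>p$. Moreover $u_R$ vanishes below $h_-$ and $u_0$ vanishes above $p$.

The normalized densities $Wu_R$ and $Wu_0$ therefore cross once, the first lying at larger $h$. The non-decreasing function $-W'/W$ has the larger mean in the first. Hence

$$\ell(p)\le\frac{\int_0^pW\,h\sqrt{p^2-h^2}\,dh}{\int_0^p(-W')\,h\sqrt{p^2-h^2}\,dh}\ \xrightarrow[p\to\infty]{}\ \frac{\int W\,h\,dh}{\int W\,dh}=\frac1{\langle1/h\rangle}. \tag{3.13}$$

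The limit is attained by ${\cal A}=1$ and $R=p$, since $u_p\to2h$. So the optimal constant at large $p$ is the *harmonic mean* of the fragmentation transverse momentum. For a Gaussian it equals $\sqrt{w/\pi}$, which shows that (3.12) is asymptotically optimal.

## 4. The string model

### 4.1 Semiclassical version

In [1,3] only the leading pion is asymmetric, with

$$W\propto e^{-\pi h^2/\kappa},\qquad{\cal A}=\frac L{\beta+L},\qquad L=\frac{2h^2}\kappa .$$

Here $\kappa$ is the string tension, and $\beta=1$ is the Lund value. The ratio in (3.9) is $h/[\pi(\beta+2h^2/\kappa)]$, which is largest at $h^2=\beta\kappa/2$. Thus, for every production mechanism obeying a) and b),

$$|A_N|\le\frac{{\cal P}B}{2\pi}\sqrt{\frac\kappa{2\beta}} . \tag{4.1}$$

If one requires only ${\cal A}\le\min(L,1)$, as in [15], the same calculation gives $\ell_*\le\sqrt{\kappa/2}/\pi$.

### 4.2 Quantum version, summed over the ranks

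We use the spin amplitudes of [6,9]. A step $q\to{\rm meson}+q'$ acts on the Pauli spinor as $\Delta(\vec k')\,\Gamma$, where $\vec k'$ is the transverse momentum of $q'$ and

$$\Delta(\vec k)=\sqrt{g(k)/N}\,\big(\mu+i\vec\sigma\cdot\tilde k\big),\qquad\tilde k=\hat z\times\vec k,\qquad g(k)=\frac b\pi e^{-bk^2}. \tag{4.2}$$

We write $M=|\mu|$, $m={\rm Im}\,\mu>0$ and $N=M^2+1/b$.

A pseudoscalar meson, emitted with probability $f_P$, has $\Gamma=\sigma_z$ and reverses the transverse polarization of the quark. A vector meson, summed over its spin states, multiplies this polarization by its longitudinal fraction $f_L$. On average a vertex gives the factor

$$c=-f_P+(1-f_P)f_L .$$

As in [1], each new flavour is drawn independently, with probability $\gamma$ for $u$ and for $d$. The longitudinal splitting $f(z)=\nu(1-z)^{\nu-1}$ is independent of the other variables. We count directly produced pions.

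**Spin algebra.** For a transverse polarization $\vec s$,

$$(\mu+i\vec\sigma\cdot\tilde k)(1+\vec\sigma\cdot\vec s)(\mu^*-i\vec\sigma\cdot\tilde k)=M^2+k^2+2m\,\tilde k\cdot\vec s+\vec\sigma\cdot\vec n,$$

$$\vec n=2m\tilde k+(M^2-k^2)\vec s+2(\tilde k\cdot\vec s)\tilde k+2\,{\rm Re}\,\mu\ \vec s\times\tilde k . \tag{4.3}$$

Averaging over $\vec k$ multiplies $\vec s$ by $\delta=M^2/N$. The emission of the observed pion is described by the matrix

$$\sigma_z\Delta^\dagger\Delta\,\sigma_z=\frac{g(k')}N\,\big(M^2+k'^2-2m\,\vec\sigma\cdot\tilde k'\big). \tag{4.4}$$

**First rank.** Here $\vec h=-\vec k'$, and (4.4) gives the known result [6]

$$W_1=\frac{M^2+h^2}N\,g(h),\qquad H_1=\frac{2mh}N\,g(h). \tag{4.5}$$

**Higher ranks.** A pion of rank $n\ge2$ has $\vec h=\vec k-\vec k'$, where $\vec k$ and $\vec k'$ belong to breaks $n-1$ and $n$. All earlier transverse momenta can be averaged out. The polarization entering $\Delta(\vec k)$ is then

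$$\vec s=c^{\,n-1}\delta^{\,n-2}\,\vec{\cal P}.$$

Half the trace of the product of (4.3) and (4.4) is $g(k')/N$ times

$$(M^2+k^2)(M^2+k'^2)-4m^2\,\vec k\cdot\vec k'+2m\,\vec s\cdot\hat z\times\big[(M^2-k^2)\vec h+h^2\vec k\big]. \tag{4.6}$$

The remaining weight is $g(k)/N$. Put $\vec k=\vec K+\vec h/2$ and $\vec k'=\vec K-\vec h/2$. Then $\vec K$ is Gaussian, with $\langle K_iK_j\rangle=\delta_{ij}/4b$. Integrating over it shows that all ranks $n\ge2$ share one pair of shapes:

$$W_2=\frac{b\,e^{-bh^2/2}}{2\pi N^2}\Big[\Big(M^2+\frac{h^2}4\Big)^2+m^2h^2+\frac{M^2-2m^2}b+\frac1{2b^2}\Big],$$

$$H_2=\frac{b\,e^{-bh^2/2}}{2\pi N^2}\;2mh\,\Big(M^2+\frac{h^2}4-\frac1{2b}\Big). \tag{4.7}$$

**Sum over the ranks.** We proceed as Field and Feynman did for flavour [16]. After $i$ steps, the remaining momentum fraction $t$ has the density $\nu^it^{\nu-1}\ln^{i-1}(1/t)/(i-1)!$. The sum of these densities with weights $\lambda^{i-1}$ is $\nu\,t^{\nu-1-\lambda\nu}$. If $f_n(z)$ is the distribution of rank $n$, one more splitting gives

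$$F(z;\lambda)\equiv\sum_{n\ge2}\lambda^{n-2}f_n(z)=\nu^2\int_z^1t^{-1-\lambda\nu}(t-z)^{\nu-1}dt=\nu(1-z)^\nu\,{}_2F_1(1,1+\lambda\nu;1+\nu;1-z). \tag{4.8}$$

The complete unfavoured and favoured functions are therefore

$$W_{\rm unf}=f_P\gamma^2F(z;1)\,W_2,\qquad H_{\rm unf}=f_P\gamma^2\,c\,F(z;c\delta)\,H_2,$$

$$W_{\rm fav}=f_P\gamma f(z)\,W_1+W_{\rm unf},\qquad H_{\rm fav}=f_P\gamma f(z)\,H_1+H_{\rm unf}. \tag{4.9}$$

There are two checks. First, $F(z;1)=\nu(1-z)^\nu/z$ is the subleading yield of [1]. Second, take pseudoscalars only and a fully polarized quark. The first rank then has $\langle h_x\rangle=m/bN$, and rank $n\ge2$ has $-(1+\delta)(-\delta)^{n-2}m/bN$. The total vanishes, as the Schäfer–Teryaev sum rule [17] requires.

### 4.3 Consequence for the asymmetry

We treat the first rank and the higher ranks as separate labels $j$. Put $X=bM^2$ and $Y=bm^2\le X$.

For $X>1$ we have $-W_1'=2hg\,(X-1+bh^2)/N>0$. So $C_R/T_R=m/(X-1+b\bar v)$ exactly, and (3.11) gives

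$$\ell_1(p)\le\frac m{X-1+\frac32\chi(b)} . \tag{4.10}$$

This is optimal as $p\to\infty$, because $b\bar v\to3/2$ for $R=p$.

For the higher ranks put $y=bh^2/4$. Differentiating (4.7) gives

$$\frac{H_2}{-W_2'}=\frac{2m\,(X-\frac12+y)}{V(y)},\qquad V(y)=(X+y)^2+(4Y-1)y-4Y+\tfrac12 . \tag{4.11}$$

The factor common to $H_2$ and $-W_2'$ is proportional to $h\,e^{-bh^2/2}$.

Assume $X\ge4$. Then $V$ is positive, increasing and convex for $y\ge0$. The ratio (4.11) is decreasing: the quantity $V-(X-\frac12+y)V'$ starts from $-X(X-2)-4Y(X+\frac12)<0$ and decreases.

Now $C_R/T_R$ is the quotient of the averages of the numerator and denominator of (4.11), taken with (3.10) at $b/2$. Jensen's inequality and (3.11) yield

$$\ell_2(p)\le\frac{2m\,(X-\frac12+y_0)}{V(y_0)},\qquad y_0=\tfrac34\chi(b/2). \tag{4.12}$$

The integral in (4.8) is positive and increases with $\lambda$, so $0<F(z;c\delta)\le F(z;1)$. For direct charged pions of all ranks we thus obtain

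$$|A_N|\le{\cal P}\,B\,\max\big(\ell_1,\ |c|\,\ell_2\big). \tag{4.13}$$

For the charge difference, the inequality can be replaced by an equality. By (4.9), all higher ranks cancel in $\sigma_d=\sigma(\pi^+)-\sigma(\pi^-)$ and in $\Delta\sigma_d$. Furthermore,

$$W_1=\Big(1+\frac{\nabla^2}{4b^2N}\Big)g,\qquad H_1\cos\phi=-\frac m{bN}\,\partial_xg .$$

Derivatives commute with the convolution (3.1), whatever $G_j$ is. Since the spin-dependent cross section varies as the cosine of the pion azimuth, we get

$$\Big[N+\frac1{4b^2}\Big(\partial_p^2+\frac1p\,\partial_p-\frac1{p^2}\Big)\Big]\Delta\sigma_d=-\frac mb\,\bar{\cal P}\,\partial_p\sigma_d . \tag{4.14}$$

Here

$$\bar{\cal P}=\frac{\sum_j\epsilon_j{\cal P}_j\,\partial_p\sigma_j}{\sum_j\epsilon_j\,\partial_p\sigma_j},$$

where the sums run over first-rank terms, with $\epsilon_j=\pm1$ for $\pi^\pm$.

For valence quarks with flavour-independent scattering, $\bar{\cal P}$ is a weighted average of $D_{NN}(\Delta_\perp u-\Delta_\perp d)/(u-d)$. Within the model it is therefore fixed by the pion cross sections, without any knowledge of the scattering and without condition a).

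## 5. Numerical results

The numbers below are direct evaluations of the formulas above. They are not fits and carry no error analysis.

We take $|A_N|=0.4$, $B=5.3\ {\rm GeV}^{-1}$ and $\kappa=0.197\ {\rm GeV}^2$ [3]. Our bounds on $\ell$ do not increase with $p$, so their values at $p=0.7$ GeV hold for the whole E704 bin.

For the quantum model we use $\mu=(0.42+0.76\,i)$ GeV and $b=8.43\ {\rm GeV}^{-2}$ [8]. Then (4.10) and (4.12) give $0.113$ GeV and $0.240$ GeV. In the left-right symmetric model of [7], the first rank has exactly the form (4.5), with $b=b_T+b_L/z\ge5.67\ {\rm GeV}^{-2}$.

| Fragmentation function | Bound on $\ell$ (GeV) | Lower bound on ${\cal P}$ |
|---|---|---|
| Lund mechanism, $\beta=1$ | 0.050 | 1.5 (impossible) |
| Any ${\cal A}\le\min(L,1)$, $w=\kappa/\pi$ | 0.100 | 0.75 |
| Any ${\cal A}$, $w=\kappa/\pi$ | 0.145 | 0.52 |
| Model (4.9), all ranks, $\lvert c\rvert\le0.47$ | 0.113 | 0.66 |
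| Model of [7], first rank | 0.166 | 0.45 |
| Any ${\cal A}$, $w=0.12\ {\rm GeV}^2$ [18] | 0.205 | 0.4 (no gain) |

The first line settles the question left by [3], within conditions a) and b). Even with fully polarized quarks, the Lund mechanism needs $B\ge8\ {\rm GeV}^{-1}$ to give $A_N=0.4$. The Gaussian spectrum of [1] had $B=\pi p/\kappa$, about $13\ {\rm GeV}^{-1}$ or more in this bin, and so escaped the limit.

The quantum amplitude does reach the measured size. For the first rank and $G\propto e^{-aq^2}$, put $\bar h=ap/(a+b)$ and $D=M^2+\bar h^2+1/(a+b)$. The Gaussian integrals give

$$A_N={\cal P}\,\frac{2m\bar h}D,\qquad B=2b\bar h-\frac{2\bar h^2}{pD}. \tag{5.1}$$

At $p=1$ GeV and $a=4.1\ {\rm GeV}^{-2}$, this is $B=5.3\ {\rm GeV}^{-1}$ and $A_N=0.53\,{\cal P}$. The bound (4.10) allows at most $0.60\,{\cal P}$. For leading pions at this point, the smallest polarization that gives $A_N=0.4$ therefore lies between 0.67 and 0.76.

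The gain over ${\cal P}\ge|A_N|$ grows with $p$. For a spectrum falling as $p^{-n}$ and $w=0.12\ {\rm GeV}^2$, Eq. (3.12) gives

$$|A_N|\le n\,{\cal P}\,\frac{0.20\ {\rm GeV}}p\qquad(p\ge1\ {\rm GeV}) \tag{5.2}$$

for any Collins function. With $n=6$ and $p=6$ GeV, the lower bound on the transversity is five times that of [1].

## 6. Discussion and conclusions

We have obtained three results.

a) The dilution of the Collins effect is controlled by the measured slope of the spectrum. The allowed region is the convex hull of (3.5), and the best linear bound is (3.7). Positivity alone gives (3.12) and (3.13), whose constants are optimal at large $p$.

b) The quantum string+$^3P_0$ model with factorized splitting has the closed solution (4.9). It obeys the bound (4.13) and the identity (4.14).

c) At the slope (2.2), the semiclassical Lund mechanism cannot produce the E704 asymmetry with any non-increasing quark spectrum. The quantum amplitude can, with a large but allowed polarization.

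These results belong to the factorized parton model (3.1) and are not theorems of QCD. They do not cover the Sivers effect, or the quark-gluon fragmentation terms used in twist-three fits [19]. A measured violation of (3.12) with ${\cal P}=1$ would show that such terms are needed, or that one of our hypotheses fails.

The solution (4.9) omits the pions from resonance decays. It also omits the coupling between $z$ and $h$ that left-right symmetry imposes [7,8], and we have not summed the ranks in its presence. Section 3 does not depend on these simplifications and applies to any decreasing fragmentation function, measured or simulated.

Finally, the table rests on the estimate (2.2), and the bounds derived from (3.8) scale as $1/B$. Measuring $A_N$ and $B$ in the same bins would remove this uncertainty.
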